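\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}

\newcommand{\T}{\mathbb{T}^d_{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title[Heat expansion on non-commutative tori]{A short proof of the heat expansion on curved non-commutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Sukochev and Zanin proved that the localised heat trace of the Laplace--Beltrami operator on a non-commutative torus has a complete asymptotic expansion for every Riemannian metric, and they gave a formula for each coefficient. We give a short real-variable proof of their theorem, including the formula. A triangular system of ordinary differential equations produces an approximate solution of the heat equation for each Fourier mode. The error is controlled, to every order, by the contractivity of the heat semi-group.
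\end{abstract}

\maketitle

\section{Introduction}

We first recall how heat coefficients enter classical and non-commutative geometry. We then state the theorem and compare the proof given here with the earlier ones.

\subsection{Heat coefficients in classical and non-commutative geometry}

Let $X$ be a closed $d$-dimensional Riemannian manifold with Laplace--Beltrami operator $\Delta_g$, and let $M_f$ be multiplication by a function $f$. By the theorem of Minakshisundaram and Pleijel \cite{MP}, the quantity $t^{d/2}\Tr(M_fe^{-t\Delta_g})$ has an asymptotic expansion in powers of $t$ as $t\downarrow0$. Its coefficients are integrals of $f$ against local invariants of the metric, beginning with the volume density and the scalar curvature.

On a non-commutative torus $\T$, such an expansion serves as the definition of the local invariants. This point of view was developed for conformally flat metrics in \cite{CT,CM,FK}. Ha and Ponge \cite{HP} constructed Laplace--Beltrami operators for arbitrary metrics, and Sukochev and Zanin \cite{SZ} established the expansion in that generality.

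\subsection{Main result}

We give a new proof of the main theorem of \cite{SZ}. The operator $\Delta_g$ and the density $\nu$ are defined in Section \ref{prelim section}. The elements $I_k$ are those of \cite{SZ}; see Notation \ref{ik nota}.

\begin{thm}[Sukochev--Zanin]\label{main thm} Let $d\geq2$ and let $g$ be a Riemannian metric on $\T$. For every $y\in L_\infty(\T)$ and every integer $N\geq0$,
$$\Tr(\lambda_l(y)e^{-t\Delta_g})=\sum_{\substack{0\leq k\leq N\\ k\ {\rm even}}}t^{\frac{k-d}2}\,\tau(y\cdot\nu^{-\frac12}I_k\nu^{\frac12})+O(t^{\frac{N+1-d}2}),\quad t\downarrow0.$$
\end{thm}

\subsection{Relation to earlier works}

One route to such expansions is Connes' pseudo-differential calculus \cite{C} with a parameter; see \cite{LM,LP1,LL}. Recently Lee and Ponge \cite{LP2} announced heat expansions for general elliptic operators on $\T$, based on complex powers and zeta functions. This route reaches many more operators than we consider, but the calculus has to be built first.

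The proof in \cite{SZ} avoids that calculus. It iterates the resolvent identity, estimates the terms in Sobolev norms, passes to the semi-group by a contour integral, and applies a Poisson formula for vector-valued Sobolev functions. This gives the expansion modulo $O(1)$. The remaining terms are obtained by tensoring with flat tori of large dimension, and the remark closing \cite[Section 5]{SZ} points to a difficulty in reaching them directly.

The present argument is simpler in the following respects.
\begin{itemize}
\item It has no resolvent estimates, no complex analysis and no symbolic calculus.
\item A single induction gives all the bounds on the terms of the expansion.
\item The only bound used for the true semi-group is $\|e^{-t\Delta_g}\|\leq1$. It yields every order at once, so no auxiliary torus is needed. It also shows that $e^{-t\Delta_g}$ is of trace class.
\item Poisson summation is applied only to scalar Schwartz functions.
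\end{itemize}

The ingredients themselves are not new. Correcting an approximate solution of the heat equation by Duhamel's formula is the classical strategy of \cite{MP}. Transport equations such as \eqref{transport} are a standard way to construct the symbol of the heat operator on a manifold; see Iwasaki \cite{Iw}, or \cite[(U.225)]{X} for a recent instance. Their solutions are the terms of the Volterra series with which Iochum and Masson \cite{IM} compute heat coefficients on vector bundles and on rational non-commutative tori. The agreement between Volterra integrals and resolvent integrals, which underlies Lemma \ref{corr lemma}, is noted in \cite[Section 2.1]{NSZ}. From \cite{SZ} we take the operator $A_g$, the identity \eqref{conjugation} and the use of Poisson summation, which is credited there to Connes (compare also \cite{LM}). Our contribution is to assemble these ingredients into a complete proof for every $\theta$ and $g$, through the error estimate of Theorem \ref{splitting thm}. No lemma of \cite{SZ} is assumed.

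\section{Preliminaries}\label{prelim section}

\subsection{The flat torus}

Let $\theta$ be a real anti-symmetric $d\times d$ matrix. The von Neumann algebra $L_\infty(\T)$ is generated by unitaries $U_1,\dots,U_d$ with $U_kU_l=e^{i\theta_{kl}}U_lU_k$. It carries a faithful normal tracial state $\tau$, and the unitaries $e_n=U_1^{n_1}\cdots U_d^{n_d}$, $n\in\Z^d$, form an orthonormal basis of $L_2(\T)$ for the inner product $\langle a,b\rangle=\tau(a^*b)$. Left multiplication by $a$ is denoted by $\lambda_l(a)$. The commuting derivations $D_1,\dots,D_d$ are given by $D_je_n=n_je_n$.

Let $W^{m,\infty}$ consist of those $a$ for which $D^\beta a\in L_\infty(\T)$ whenever $|\beta|\leq m$. This is a Banach algebra with the norm $\sum_{|\beta|\leq m}\|D^\beta a\|_\infty/\beta!$, and $C^\infty(\T)=\bigcap_mW^{m,\infty}$. Derivatives and integrals of $C^\infty(\T)$-valued functions are understood in every $W^{m,\infty}$, so they commute with the $D_j$. The exponential of a smooth $C^\infty(\T)$-valued function is again smooth, because $\exp$ is smooth on every Banach algebra.

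\subsection{The curved torus}

A Riemannian metric is a positive element $g\in{\rm GL}_d(C^\infty(\T))$ such that $g$ and $g^{-1}$ have self-adjoint entries. Put
$$x(s)=\sum_{i,j=1}^d(g^{-1})_{ij}s_is_j\quad(s\in\R^d),\qquad\nu=\pi^{-\frac d2}\int_{\R^d}e^{-x(s)}ds.$$
With $c=\|g\|^{-1}$ we have $g^{-1}\geq c$. Hence $x(s)\geq c|s|^2$ and
\begin{equation}\label{gauss}
\|e^{-tx(s)}\|_\infty\leq e^{-ct|s|^2},\quad t\geq0.
\end{equation}

The following standard facts are needed to state Theorem \ref{main thm}. The element $\nu$ is positive and invertible, and $\nu^{\pm\frac12}\in C^\infty(\T)$. The Laplace--Beltrami operator
$$\Delta_g=\lambda_l(\nu^{-1})\sum_{i,j=1}^dD_i\lambda_l(\nu^{\frac12}(g^{-1})_{ij}\nu^{\frac12})D_j,$$
defined on the Sobolev space $W^{2,2}(\T)={\rm dom}(\sum_jD_j^2)$, is self-adjoint and positive for the inner product $\langle a,b\rangle_\nu=\tau(a^*\nu b)$; see \cite{HP}.

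The map $\lambda_l(\nu^{-\frac12})$ is unitary from $\langle\cdot,\cdot\rangle$ to $\langle\cdot,\cdot\rangle_\nu$. Therefore the operator $A_g=\lambda_l(\nu^{\frac12})\Delta_g\lambda_l(\nu^{-\frac12})$ is self-adjoint and positive for $\langle\cdot,\cdot\rangle$. Explicitly,
\begin{equation}\label{ag}
A_g=\lambda_l(\nu^{-\frac12})\sum_{i,j=1}^dD_i\lambda_l(\nu^{\frac12}(g^{-1})_{ij}\nu^{\frac12})D_j\lambda_l(\nu^{-\frac12}).
\end{equation}

\subsection{Three textbook facts}

\begin{fact}[Duhamel's formula]\label{duhamel} Let $B$ be a positive self-adjoint operator on a Hilbert space $H$. Let $w:[0,\infty)\to H$ be a $C^1$ function with values in ${\rm dom}(B)$ such that $Bw$ is continuous. Then
$$w(t)=e^{-tB}w(0)+\int_0^te^{-(t-r)B}\big(w'(r)+Bw(r)\big)dr.$$
The same formula holds if $B$ is an element of a unital Banach algebra and $w$ is a $C^1$ function with values in that algebra.
\end{fact}

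To see this, differentiate $r\mapsto e^{-(t-r)B}w(r)$.

\begin{fact}[Poisson summation]\label{poisson} If $f:\R^d\to\mathbb{C}$ is a Schwartz function, then for every $M$,
$$\sum_{n\in\Z^d}f(t^{\frac12}n)=t^{-\frac d2}\int_{\R^d}f(s)ds+O(t^M),\quad t\downarrow0.$$
\end{fact}

Indeed, the sum equals $t^{-d/2}\sum_n\hat f(t^{-1/2}n)$, and the Fourier transform $\hat f$ decays rapidly.

\begin{fact}[Fourier inversion]\label{inversion} Let $f$ be an integrable function on $\R$ with values in a Banach space. If $f$ is differentiable at $1$, then
$$f(1)=\lim_{L\to\infty}\frac1{2\pi}\int_{-L}^L\Big(\int_\R e^{-i\mu t}f(t)dt\Big)e^{i\mu}d\mu.$$
\end{fact}

The scalar proof applies. Subtracting $e^{-(t-1)^2}f(1)$, we may assume that $f(1)=0$. The expression under the limit equals $\int_\R\frac{f(t)}{\pi(t-1)}\sin(L(t-1))dt$, which tends to $0$ by the Riemann--Lebesgue lemma.

\section{Definitions and notations}\label{nota section}

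The first two items reproduce the definition of $I_k$ from \cite{SZ}. The third introduces the functions on which our proof is based.

\begin{nota}\label{v nota} For $s\in\R^d$, let
$$V(s)=\sum_{i,j=1}^ds_i\Big(\lambda_l((g^{-1})_{ij}\nu^{\frac12})D_j\lambda_l(\nu^{-\frac12})+\lambda_l(\nu^{-\frac12})D_j\lambda_l(\nu^{\frac12}(g^{-1})_{ji})\Big).$$
\end{nota}

By the Leibniz rule, $V(s)$ acts on $C^\infty(\T)$ as a finite sum of operators $s_i\lambda_l(a)D^\beta$ with $|\beta|\leq1$. Likewise, $A_g$ acts as a finite sum of operators $\lambda_l(a)D^\beta$ with $|\beta|\leq2$. In both cases $a\in C^\infty(\T)$.

\begin{nota}\label{ik nota} Let $s\neq0$, $z\in i\R$ and $\mathscr{A}\subset\{1,2,\dots\}$. Starting from $x_0^{\mathscr{A}}(s,z)=1$, define
$$x_m^{\mathscr{A}}(s,z)=B_m\big((x(s)+z)^{-1}x_{m-1}^{\mathscr{A}}(s,z)\big),\qquad B_m=\begin{cases}V(s),&m\in\mathscr{A},\\ A_g,&m\notin\mathscr{A}.\end{cases}$$
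For $k\geq0$, put
$${\rm corr}_k(s,z)=(x(s)+z)^{-1}\sum_{\frac k2\leq m\leq k}(-1)^m\sum_{\substack{\mathscr{A}\subset\{1,\dots,m\}\\|\mathscr{A}|=2m-k}}x_m^{\mathscr{A}}(s,z),$$
$${\rm Corr}_k(s)=\lim_{L\to\infty}\frac1{2\pi}\int_{-L}^L{\rm corr}_k(s,i\mu)e^{i\mu}d\mu,\qquad I_k=\int_{\R^d}{\rm Corr}_k(s)ds.$$
\end{nota}

\begin{nota}\label{u nota} Let $u_{-2}=u_{-1}=0$, let $u_0(t,s)=e^{-tx(s)}$, and for $k\geq1$ let
$$u_k(t,s)=-\int_0^te^{-(t-r)x(s)}\big(V(s)u_{k-1}(r,s)+A_gu_{k-2}(r,s)\big)dr.$$
We call these functions amplitudes, and we write $G_k(s)=u_k(1,s)$.
\end{nota}

By induction on $k$, each $u_k$ is a smooth function from $\R\times\R^d$ to $C^\infty(\T)$. The amplitudes satisfy the transport equations
\begin{equation}\label{transport}
(\partial_t+x(s))u_k+V(s)u_{k-1}+A_gu_{k-2}=0,\qquad u_k(0,s)=\delta_{k,0},\qquad k\geq0.
\end{equation}
By Fact \ref{duhamel}, for each fixed $s$ they form the only smooth solution of this system on $t\geq0$.

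\section{Strategy}

Theorem \ref{main thm} rests on three statements. Below, $C$ and $M$ denote constants which may change from line to line and never depend on $t$, $s$ or $n$.

The first statement, proved in Section \ref{amplitude section}, gives the scaling and the decay of the amplitudes.

\begin{lem}\label{amplitude lemma} Let $k\geq0$ and $s\in\R^d$.
\begin{enumerate}[{\rm (i)}]
\item We have $u_k(t,s)=t^{\frac k2}G_k(t^{\frac12}s)$ for $t>0$, and $G_k(-s)=(-1)^kG_k(s)$.
\item For all $\alpha,\beta\in\Z_+^d$, we have $\|\partial_s^\alpha D^\beta G_k(s)\|_\infty\leq C(1+|s|)^Me^{-c|s|^2}$.
\end{enumerate}
\end{lem}

The second, proved in Section \ref{splitting section}, describes the heat flow of the basis vectors with a summable error.

\begin{thm}\label{splitting thm} For every integer $N>d$,
$$\sum_{n\in\Z^d}\Big\|e^{-tA_g}e_n-\sum_{k=0}^Nt^{\frac k2}G_k(t^{\frac12}n)e_n\Big\|_2\leq Ct^{\frac{N+1-d}2},\quad0<t\leq1.$$
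\end{thm}

Together with Poisson summation, these two already give an expansion with coefficients $\int G_k$. The third statement, proved in Section \ref{corr section}, serves only to match these coefficients with Notation \ref{ik nota}.

\begin{lem}\label{corr lemma} For $k\geq0$ and $s\neq0$, we have ${\rm Corr}_k(s)=G_k(s)$. Consequently, $I_k=\int_{\R^d}G_k(s)ds\in C^\infty(\T)$.
\end{lem}

\section{Scaling and decay of the amplitudes}\label{amplitude section}

\begin{proof}[Proof of Lemma \ref{amplitude lemma}] (i) Let $0\neq\rho\in\R$. Since $x(\rho s)=\rho^2x(s)$ and $V(\rho s)=\rho V(s)$, the functions $t\mapsto\rho^{-k}u_k(\rho^2t,s)$ solve \eqref{transport} with $\rho s$ in place of $s$. By uniqueness, they equal $u_k(t,\rho s)$. At time $1$ this reads
$$u_k(\rho^2,s)=\rho^kG_k(\rho s).$$
The choices $\rho=t^{1/2}$ and $\rho=-1$ give the two assertions.

(ii) For $\gamma=(\alpha,\beta)\in\Z_+^{2d}$, write $\nabla^\gamma=\partial_s^\alpha D^\beta$. We show by induction on $2k+|\gamma|$ that
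\begin{equation}\label{induction}
\|\nabla^\gamma u_k(t,s)\|_\infty\leq C(1+|s|)^Me^{-ct|s|^2},\quad0\leq t\leq1,\quad s\in\R^d.
\end{equation}
The case $k=0$, $\gamma=0$ is \eqref{gauss}. In every other case $\nabla^\gamma u_k(0,s)=0$. Applying $\nabla^\gamma$ to \eqref{transport}, we obtain $(\partial_t+x(s))\nabla^\gamma u_k=-f$, where
$$f=\sum_{0\neq\eta\leq\gamma}\binom\gamma\eta\nabla^\eta x(s)\cdot\nabla^{\gamma-\eta}u_k+\nabla^\gamma(V(s)u_{k-1})+\nabla^\gamma(A_gu_{k-2}).$$
Thus $f$ is a finite sum of terms $p(s)\nabla^{\gamma'}u_{k'}$, where $p$ is a polynomial with coefficients in $C^\infty(\T)$. At most $|\gamma|-1$ derivatives fall on $u_k$, at most $|\gamma|+1$ on $u_{k-1}$, and at most $|\gamma|+2$ on $u_{k-2}$. In each case $2k'+|\gamma'|<2k+|\gamma|$, so $f$ obeys a bound of the form \eqref{induction}. Fact \ref{duhamel} and \eqref{gauss} now give
$$\|\nabla^\gamma u_k(t,s)\|_\infty\leq\int_0^te^{-c(t-r)|s|^2}\,C(1+|s|)^Me^{-cr|s|^2}dr\leq C(1+|s|)^Me^{-ct|s|^2}.$$
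This proves \eqref{induction}, and (ii) is the case $t=1$.
\end{proof}

\section{Splitting theorem for the heat semi-group}\label{splitting section}

\begin{proof}[Proof of Theorem \ref{splitting thm}] For $a\in C^\infty(\T)$, the Leibniz rule gives $D_j(ae_n)=((D_j+n_j)a)e_n$. Replacing each $D_j$ in \eqref{ag} by $D_j+n_j$ and sorting the terms by their degree in $n$, we find that
\begin{equation}\label{conjugation}
A_g(ae_n)=\big(x(n)a+V(n)a+A_ga\big)e_n.
\end{equation}

Put $w_n(t)=\sum_{k=0}^Nu_k(t,n)e_n$. Then $w_n(0)=e_n$, and by Lemma \ref{amplitude lemma}(i), $w_n(t)$ is the sum over $k$ in the statement. By \eqref{conjugation} and \eqref{transport}, with all amplitudes evaluated at $(t,n)$,
\begin{align*}
w_n'+A_gw_n&=\sum_{k=0}^N\big(V(n)(u_k-u_{k-1})+A_g(u_k-u_{k-2})\big)e_n\\
&=\big(V(n)u_N+A_gu_{N-1}+A_gu_N\big)e_n.
\end{align*}
By Lemma \ref{amplitude lemma}(i), the last expression equals
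$$t^{\frac{N-1}2}\big(V(s)G_N(s)+A_gG_{N-1}(s)+t^{\frac12}A_gG_N(s)\big)e_n,\qquad s=t^{\frac12}n.$$
Since $\|ae_n\|_2\leq\|a\|_\infty$, Lemma \ref{amplitude lemma}(ii) yields
$$\|w_n'(t)+A_gw_n(t)\|_2\leq Ct^{\frac{N-1}2}e^{-\frac c2t|n|^2},\quad0<t\leq1.$$

The semi-group $e^{-tA_g}$ consists of contractions. Hence Fact \ref{duhamel}, with $B=A_g$, implies
$$\|e^{-tA_g}e_n-w_n(t)\|_2\leq C\int_0^tr^{\frac{N-1}2}e^{-\frac c2r|n|^2}dr.$$
We sum over $n$ under the integral sign. Comparison with the Gaussian integral gives
$$\sum_{n\in\Z^d}e^{-\frac c2r|n|^2}\leq\Big(1+\sqrt{\tfrac{2\pi}{cr}}\Big)^d\leq Cr^{-\frac d2},\quad0<r\leq1.$$
Therefore
$$\sum_{n\in\Z^d}\|e^{-tA_g}e_n-w_n(t)\|_2\leq C\int_0^tr^{\frac{N-1-d}2}dr\leq Ct^{\frac{N+1-d}2},$$
as required.
\end{proof}

\section{Identification of the coefficients}\label{corr section}

\begin{proof}[Proof of Lemma \ref{corr lemma}] Fix $s\neq0$. By Lemma \ref{amplitude lemma}, $u_k(t,s)$ decays exponentially in every $W^{m,\infty}$ as $t\to\infty$. We may therefore define
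$$v_k(\mu)=\int_0^\infty e^{-i\mu t}u_k(t,s)dt\in C^\infty(\T),\quad\mu\in\R.$$
Integration by parts turns \eqref{transport} into
$$(x(s)+i\mu)v_k+V(s)v_{k-1}+A_gv_{k-2}=\delta_{k,0}.$$
With $R=\lambda_l((x(s)+i\mu)^{-1})$, this says that
$$v_{-1}=0,\qquad v_0=R(1),\qquad v_k=-RV(s)v_{k-1}-RA_gv_{k-2}\quad(k\geq1).$$

Give the letter $V(s)$ weight $1$ and the letter $A_g$ weight $2$. Unfolding the recursion, we see that $v_k$ is the sum of the elements
$$(-1)^m(RB_m)\cdots(RB_1)R(1)$$
over all words $B_m\cdots B_1$ of weight $k$ in these two letters. A word of length $m$ is determined by the set $\mathscr{A}\subset\{1,\dots,m\}$ of positions of the letter $V(s)$. Its weight is $2m-|\mathscr{A}|$, and its contribution is $(-1)^m(x(s)+i\mu)^{-1}x_m^{\mathscr{A}}(s,i\mu)$. Hence $v_k(\mu)={\rm corr}_k(s,i\mu)$.

Now apply Fact \ref{inversion} to the function equal to $u_k(t,s)$ for $t\geq0$ and to $0$ for $t<0$. It gives ${\rm Corr}_k(s)=u_k(1,s)=G_k(s)$. By Lemma \ref{amplitude lemma}(ii), the integral of $G_k$ converges in every $W^{m,\infty}$.
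\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main thm}] We may assume that $N>d$, because the assertion for one value of $N$ implies it for all smaller values. Let $0<t\leq1$. Theorem \ref{splitting thm} and Lemma \ref{amplitude lemma}(ii) show that $\sum_n\|e^{-tA_g}e_n\|_2<\infty$. So the positive operator $e^{-tA_g}$ is of trace class.

Let $b\in L_\infty(\T)$. Since $\tau$ is a trace, $\langle e_n,bae_n\rangle=\tau(ba)$ for every $a\in L_\infty(\T)$. Computing the operator trace in the basis $(e_n)$ and using Theorem \ref{splitting thm}, we obtain
$$\Tr(\lambda_l(b)e^{-tA_g})=\sum_{k=0}^Nt^{\frac k2}\sum_{n\in\Z^d}\tau\big(bG_k(t^{\frac12}n)\big)+O(t^{\frac{N+1-d}2}).$$
The function $s\mapsto\tau(bG_k(s))$ is a Schwartz function by Lemma \ref{amplitude lemma}(ii). Its integral is $\tau(bI_k)$ by Lemma \ref{corr lemma}. For odd $k$, this function is odd by Lemma \ref{amplitude lemma}(i), so the integral vanishes. Fact \ref{poisson} therefore gives
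$$\Tr(\lambda_l(b)e^{-tA_g})=\sum_{\substack{0\leq k\leq N\\ k\ {\rm even}}}t^{\frac{k-d}2}\tau(bI_k)+O(t^{\frac{N+1-d}2}).$$

Finally, take $b=\nu^{\frac12}y\nu^{-\frac12}$. Since $e^{-t\Delta_g}=\lambda_l(\nu^{-\frac12})e^{-tA_g}\lambda_l(\nu^{\frac12})$, the left-hand side equals $\Tr(\lambda_l(y)e^{-t\Delta_g})$. On the right-hand side, $\tau(bI_k)=\tau(y\cdot\nu^{-\frac12}I_k\nu^{\frac12})$.
\end{proof}

\end{document}
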